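\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\su}{\succcurlyeq}
\newcommand{\dud}{\mathbf{dud}}
\newcommand{\cg}[2]{\{#1\mid #2\}}
\renewcommand{\emptyset}{\varnothing}

\title{Absolute Combinatorial Game Theory with Infinite Play}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Absolute Fundamental Theorem of Larsson, Nowakowski and Santos reduces the comparison of short games, in any parental universe, to a Proviso and a Maintenance condition. They asked whether there is such a theory for loopy games. We give one for all finite or countable game graphs, under Conway's convention for infinite play. It covers normal-, mis\`ere- and scoring-play, and it holds in every parental universe, with no saturation hypothesis and with scores in any commutative monoid. The short theorem needs two changes: Maintenance must obey a rule on infinite plays, and the Proviso must allow checks. Examples show that neither change can be omitted. As a consequence, finite loopy games can be compared in polynomial time in dicot, dead-ending and full mis\`ere-play, and in dicot scoring-play.
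\end{abstract}

\section{Introduction}

In a combinatorial game two players, Left (she) and Right (he), take turns to move. A player who is to move and cannot do so loses in \emph{normal-play} and wins in \emph{mis\`ere-play}; in \emph{scoring-play} a score is read off at that point. A move in the disjunctive sum $G+X$ is a move in one of its components. We write $G\su H$ if Left does at least as well in $G+X$ as in $H+X$ for every $X$ in a given universe, and we call these games $X$ \emph{tests}. This paper concerns the decision of $G\su H$ when play need not end.

\subsection{The fundamental theorem for short games}

A game is \emph{short} if its graph is finite and acyclic. It is \emph{Left-atomic} if Left has no move, \emph{Right-atomic} if Right has no move, and \emph{atomic} in either case. Let $o_L$ and $o_R$ denote the optimal results when Left and Right start. A universe of short games contains the constants and is closed under options, sums and conjugates. It is \emph{absolute}, or \emph{parental}, if it also contains $\cg{\mathcal G}{\mathcal H}$ for all of its non-empty finite subsets $\mathcal G,\mathcal H$.

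\begin{theorem}[Larsson, Nowakowski and Santos \cite{LNS}]\label{thm:short}
For games in an absolute universe $\U$ of short games, $G\su H$ is equivalent to the following two conditions.

\smallskip\noindent
Proviso: $o_L(G+X)\ge o_L(H+X)$ for Left-atomic $X\in\U$, and $o_R(G+X)\ge o_R(H+X)$ for Right-atomic $X\in\U$.

\smallskip\noindent
Maintenance: each $G^R$ satisfies $G^R\su H^R$ for some $H^R$ or $G^{RL}\su H$ for some $G^{RL}$; and each $H^L$ satisfies $G^L\su H^L$ for some $G^L$ or $G\su H^{LR}$ for some $H^{LR}$.
\end{theorem}

This unifies earlier theorems for full, dicot and dead-ending mis\`ere-play \cite{SieM,DRSS,LMNRS}. Siegel \cite{SieE} has since made it effective for dead-ending universes with computable ends. Davies and Yadav \cite{DY} noted that sufficiency needs only closure under options, and Huntemann, Maciosowski and Milley \cite{HMM} adapted the test to $\mathcal P$-free blocking games. All of this work concerns short games.

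For loopy games there is Conway's comparison theorem \cite{Con,WW,SieB}, which is confined to normal-play. The last open problem of \cite{LNS} asks for an absolute theory of loopy games. We prove a theorem that does for Conway's result what Theorem~\ref{thm:short} does for short normal-play.

\subsection{The fundamental theorem with infinite play}

Formal definitions are in Section~\ref{sec:def}. A game is now a finite or countable graph. Following Conway, every infinite run (directed path) has a \emph{sign}: $+$, $-$ or $\pm$. An infinite play of a sum is a win for Left if all its infinite components have sign $+$, a win for Right if they all have sign $-$, and a draw otherwise. The ordinary loopy games, in which all signs are $\pm$, are called \emph{free}. An example is $\dud=\cg{\dud}{\dud}$; the same graph with sign $-$ is denoted $\dud^-$.

We compare games at one \emph{level} at a time. A level divides the results into those that count as wins for Left and those that count as wins for Right. It is \emph{low} if draws count for Left, and \emph{high} otherwise. Normal- and mis\`ere-play have one level of each kind. The two kinds are mirror images, so we fix a low level. Call a run \emph{good} if it is infinite and has sign $+$ or $\pm$. Then Left wins an infinite play of a sum exactly when one of its components is good.

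\begin{definition}[Comparison Game]\label{def:C}
The game $C(G,H)$ is played on pairs $(K,J)$ of followers of $G$ and $H$, starting at $(G,H)$. In each round Right \emph{challenges}, by a Right move in the first coordinate or a Left move in the second. Left \emph{replies}, by a Left move in the first coordinate or a Right move in the second. A player who cannot do so loses. The pairs at which Right is to challenge are the \emph{stations}, and Left loses as soon as a station violates a prescribed Proviso.

An infinite play traces runs $g$ in $G$ and $h$ in $H$. Left wins it if $g$ is good, or if $h$ is infinite with sign $-$.
\end{definition}

One round of $C(G,H)$ is the Maintenance of Theorem~\ref{thm:short}. For free games the last rule says that infinitely many moves must be made in $G$.

\begin{definition}[Checks]\label{def:check}
A game $K$ is a \emph{check} if Left wins $K+X$ moving first for every $X\in\U$.

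Left can \emph{check her way from $K$ to $X$} if she wins the following game, which begins with her turn at $K$. At a position $K'$ she may stop, and then she wins if and only if she wins $K'+X$ moving second. Otherwise she must move to a check. Right must answer with a move in that check, and he loses if he has none. Left wins an infinite play if its run is good.
\end{definition}

\begin{theorem}[Absolute Fundamental Theorem with Infinite Play]\label{thm:main}
Let $\U$ be a parental universe, let $G$ and $H$ be any games, and fix a low level. Then $G\su H$ if and only if the following two conditions hold.

\smallskip\noindent
Opening: for every Right-atomic $X\in\U$, if Left wins $H+X$ moving second, then she wins $G+X$ moving second.

\smallskip\noindent
Maintenance: Left wins $C(G,H)$ under this Proviso on the stations $(K,J)$:
\begin{enumerate}
\item[\rm(P1)] for every atomic $X\in\U$, if Left wins $J+X$ moving first, then she wins $K+X$ moving first;
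\item[\rm(P2)] for every Right-atomic $X\in\U$, if Left wins $J+X$ moving second, then she can check her way from $K$ to $X$.
\end{enumerate}
At a high level the mirror statement holds.
\end{theorem}

Checks can be recognized by atomic tests alone (Lemma~\ref{lem:check}). Thus, as in Theorem~\ref{thm:short}, the universe enters only through its atomic games.

The swivel chair argument that we use for sufficiency is Conway's \cite{Con,WW}. For short games, a comparison game with a Proviso appears in \cite{LNSplay}, and the rule on infinite plays is akin to fair simulation \cite{HKR}. The word ``check'' is borrowed from affine normal-play \cite{LNSaff}. The distinguishing game in our main lemma is modelled on the normal-play negative and the mis\`ere adjoint \cite{SieM}.

\subsection{Outline}

Section~\ref{sec:motiv} shows how the literal extension of Theorem~\ref{thm:short} fails, and Section~\ref{sec:def} sets up the definitions. Section~\ref{sec:lemma} proves the main lemma. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and give a condition under which checks can be ignored. Section~\ref{sec:sub} derives polynomial-time comparison in the familiar universes. Section~\ref{sec:sat} shows that, under saturation, signed tests are not needed.

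\section{A motivation via two mis\`ere examples}\label{sec:motiv}

Both examples are in mis\`ere-play, with $*=\cg00$.

\begin{example}[Replying forever is not enough]\label{ex:fair}
Consider the dicots, in which every atomic follower is $0$. Let $K=\cg{*}{K}$ be free. Left wins $K$ whoever starts, so $(K,\dud)$ satisfies the Proviso of Theorem~\ref{thm:short}. Left can answer every challenge by a move in $\dud$, so the relation consisting of this one pair also satisfies Maintenance.

Nevertheless $K\not\su\dud$. Left draws $\dud+\dud^-$ by always moving in $\dud$. Right wins $K+\dud^-$ by always moving in $\dud^-$, since Left can make only two moves in the other component.
\end{example}

The second obstruction is more serious: the order itself need not satisfy Maintenance.

\begin{example}[A check at an atomic position]\label{ex:check}
In the universe of all games, take the free games
\[
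N=\cg{\dud}{\emptyset},\qquad M=\cg{0}{\dud},\qquad G=\cg{N,M}{0},\qquad H=\cg{\dud}{0}.
\]
We claim that $G\su H$.

Moving first, Left can secure a draw in every sum $G+X$. If Right has a move in $X$, she moves to $N$, and enters $\dud$ on her next turn. If he has none, she moves to $M$, and he must enter $\dud$. From then on she moves only in $\dud$.

If she can secure a draw moving second in $H+X$, then she can do so moving first in $X$. Hence she can meet every opening move of Right in $G+X$. Finally, a strategy that wins $H+X$ outright never moves to $\dud$, where Right could stay forever. So it also wins $G+X$. This proves the claim.

Maintenance at $H^L=\dud$ would require one of $N,M,G$ to be $\su\dud$. But Right, moving first, wins $N+0$, $M+*$ and $G+*$, whereas $\dud+0$ and $\dud+*$ are draws.
\end{example}

Here Left cannot choose between $N$ and $M$ until she has seen the test. Theorem~\ref{thm:main} lets her reply $N$ to the challenge $\dud$. The station $(N,\dud)$ satisfies (P2), because she can check forever.

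\section{Game spaces and parental universes}\label{sec:def}

\subsection{Game forms}

Fix a commutative monoid $\mathcal A$ of \emph{adorns}. A \emph{game} is a directed graph, with loops and multiple edges allowed, together with a starting vertex from which all vertices can be reached. Each edge belongs to Left or to Right. A Left-atomic vertex carries a Left adorn, and a Right-atomic vertex carries a Right adorn. Either all games are taken to be finite or all are taken to be countable; the proofs are the same.

A \emph{follower} is obtained by choosing any vertex as the start and discarding what cannot be reached. A \emph{run} is a directed path, not necessarily alternating. The sign of an infinite run is a Borel function of the run, and it is unchanged when an initial segment is deleted. When we build a game from earlier ones, a run that enters one of them takes the sign that it has there. A \emph{stopper} is a free game in which no follower has an infinite alternating run.

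The sum $G+X$ is the product graph. A vertex is Left-atomic if both its coordinates are, and then their Left adorns are added; likewise for Right. An infinite run has sign $+$ if all its infinite projections have sign $+$, sign $-$ if they all have sign $-$, and sign $\pm$ otherwise.

\subsection{Levels and order}

Results lie in a totally ordered set $\mathcal S$ with a largest and a smallest element. Fix arbitrary maps $\nu_L,\nu_R\colon\mathcal A\to\mathcal S$ and a draw value $d\in\mathcal S$. A play that ends with Left unable to move has result $\nu_L(\ell)$, where $\ell$ is the Left adorn; similarly for Right. An infinite play has result $\max\mathcal S$, $\min\mathcal S$ or $d$, according as its sign is $+$, $-$ or $\pm$.

Normal-play is the case $\mathcal A=\{0\}$, $\mathcal S=\{-1,0,1\}$, $d=0$, $\nu_L=-1$, $\nu_R=1$. Mis\`ere-play interchanges $\nu_L$ and $\nu_R$. Real scoring-play has $\mathcal A=\mathbb R$, $\mathcal S=[-\infty,\infty]$, $d=0$, and both maps the inclusion.

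A \emph{level} is a cut of $\mathcal S$ into a non-empty lower part and a non-empty upper part. Left wins a play if its result is in the upper part, and Right wins it otherwise. By Martin's theorem that Borel games are determined \cite{Mar}, one of the players has a winning strategy. Moreover, a player who follows a winning strategy wins from every position reached, since initial segments do not affect the result.

\begin{definition}[Order]
At a given level, $G\su H$ modulo $\U$ means that, for every $X\in\U$ and either starting player, if Left wins $H+X$ then she wins $G+X$. The full order requires this at every level.
\end{definition}

A finite game has finitely many possible results. So, for finite games, the full order is the usual one defined by $o_L$ and $o_R$.

The \emph{mirror} interchanges Left with Right, $+$ with $-$, and $G$ with $H$, and it reverses $\mathcal S$. By determinacy it preserves the statement $G\su H$, and it turns high levels into low ones. From now on a low level is fixed unless we say otherwise.

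\subsection{Parentality and the plain Proviso}

\begin{definition}[Parental Universe]\label{def:par}
A class $\U$ of games is a \emph{parental universe} if a game belongs to $\U$ precisely when all its atomic followers do.
\end{definition}

Such a class is closed under options and contains $\dud$ and $\dud^-$. We do not require closure under sums or conjugates. Within the short games, the definition amounts to closure under options together with the parentality of \cite{LNS}. Every absolute universe $\V$ of short games has a parental \emph{completion}, consisting of the games whose atomic followers lie in $\V$.

We also use the Proviso of Theorem~\ref{thm:short} in a weakened form, which is Siegel's formulation in mis\`ere-play \cite{SieE}.

\begin{definition}[Plain Proviso]
A pair $(K,J)$ satisfies the \emph{plain Proviso} if, for all $X\in\U$:
\begin{enumerate}
\item[(L)] when $J$ and $X$ are Left-atomic and Left wins $J+X$ moving first, she wins $K+X$ moving first;
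\item[(R)] when $K$ and $X$ are Right-atomic and Left wins $J+X$ moving second, she wins $K+X$ moving second.
\end{enumerate}
\end{definition}

\section{The main lemma}\label{sec:lemma}

Throughout this section $\U$ is parental. If $K$ is not a check, then it has a \emph{killer}: a test $Q\in\U$ such that Right wins $K+Q$ when Left starts. For a game $G$, let $\Q_G$ consist of $\dud$ and one killer for each follower of $G$ that is not a check.

Call $K$ \emph{safe} if Left wins $K+X$ moving first for every atomic $X\in\U$. The \emph{pursuit} from $K$ is the following game. Left starts, and at each turn she must move to a safe position, or else lose. Right answers with a move or a pass. Left wins an infinite play if its run is good.

\begin{lemma}\label{lem:check}
A game $K$ is a check if and only if it is safe and Left wins the pursuit from $K$. In that case she can win the pursuit while moving only to checks.
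\end{lemma}

\begin{proof}
Suppose that $K$ is safe and Left wins the pursuit. In $K+X$ she follows her pursuit strategy as long as the test is at a non-atomic position, and she regards Right's moves in the test as passes. During this time Right always has a move. If the test is atomic at the start, or becomes atomic by a move of Right, then the other component is safe and she wins. Otherwise the run in $K$ is good, and again she wins.

Conversely, let $K$ be a check. It is clearly safe. Put $Z=\cg{Z}{Z,\Q_K}\in\U$, where the runs that stay at $Z$ have sign $-$. Left has a winning strategy moving first in $K+Z$. She uses it in the pursuit, reading Right's passes as his loop at $Z$.

Whenever the strategy calls for her own loop, she imagines that Right answers with his. This cannot go on forever, since she would lose such a play. So the strategy eventually calls for a move in the first component, say to $K'$. She wins $K'+Z$ moving second, so $K'$ is a check, for otherwise Right could move to its killer. In an infinite play the run in $Z$ is not good, so the run in $K$ is good.
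\end{proof}

Write $K\su_1 J$ if, for every $X\in\U$, Left wins $K+X$ moving first whenever she wins $J+X$ moving first.

\begin{lemma}\label{lem:first}
If $K\su_1J$, then $(K,J)$ satisfies {\rm(P1)} and {\rm(P2)}.
\end{lemma}

\begin{proof}
Condition (P1) is immediate. For (P2), suppose that Left wins $J+X$ moving second, and put $T=\cg{X}{\Q_K}\in\U$. Moving first, she wins $J+T$, and hence also $K+T$.

Follow her winning strategy in $K+T$ while Right answers in the first component. If she moves from $K'+T$ to $K'+X$, then she wins this sum moving second, so she may stop at $K'$. If she moves in the first component, then she moves to a check, since otherwise Right could move to a killer. If this continues forever, then the run is good. Thus she can check her way from $K$ to $X$.
\end{proof}

The downlinking argument for short games \cite{Ett,SieM,LNS} builds a distinguishing game by induction, using saturation. Neither tool is available here. Instead we build a single test from the whole graph of $H$.

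\begin{lemma}[Main Lemma]\label{lem:main}
If $G\su H$, then Left wins $C(G,H)$ under the Proviso $K\su_1J$.
\end{lemma}

\begin{proof}
For each pair $(K,J)$ of followers of $G$ and $H$ with $K\not\su_1J$, choose $T_{K,J}\in\U$ such that Left, moving first, wins $J+T_{K,J}$ and loses $K+T_{K,J}$. Put $D=\cg{\dud}{\Q_G}$. For each follower $J$ of $H$, make a new vertex
\[
J^\dagger=\cg{(J^R)^\dagger,\ D}{(J^L)^\dagger,\ \dud,\ T_{K,J}},
\]
with one edge for each edge out of $J$, and one for each chosen $T_{K,J}$. An infinite run that stays among the new vertices traces a run of $H$. We give it the \emph{opposite} sign: $+$ if the run of $H$ has sign $-$, and $-$ otherwise. No new vertex is atomic, so $H^\dagger\in\U$.

\smallskip\noindent
\emph{Left wins $H+H^\dagger$ moving second.} She copies each move of Right in the other component, returning to a position $J+J^\dagger$. Right always has a move there. If he moves to $T_{K,J}$, she wins by the choice of that game. If he moves to $\dud$, she stays in $\dud$ forever. If the copying never ends, then one of the two runs is good.

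\smallskip
Since $G\su H$, Left has a winning strategy $\sigma$ moving second in $G+H^\dagger$. She uses it in $C(G,H)$, identifying the pair $(K,J)$ with the position $K+J^\dagger$. Challenges are then moves of Right, and her moves in $K$ or between new vertices are replies.

At each station $(K,J)$ she wins $K+J^\dagger$ moving second. Hence $K\su_1J$, since otherwise Right would win by moving to $T_{K,J}$. She always has a move, namely to $D$, so $\sigma$ always prescribes one. Suppose that $\sigma$ never moves to $D$ and that the play is infinite. Then $g$ is good or the run in $H^\dagger$ is good. In the latter case $h$ is infinite with sign $-$. So Left wins.

Suppose instead that $\sigma$ prescribes a move to $K+D$. Left wins this sum moving second, so $K$ is a check, by the definition of $\Q_G$. It is her turn to reply in $C(G,H)$. From now on she follows the pursuit strategy of Lemma~\ref{lem:check} from $K$, reading challenges in the second coordinate as passes. The first coordinate of every later station is a check, so the Proviso holds. If the play is infinite, then $g$ is good.
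\end{proof}

\section{The main result}\label{sec:main}

We first prove sufficiency under the plain Proviso, and then adapt the argument to checks.

\begin{lemma}[Swivel Chair]\label{lem:swivel}
Let $\U$ be any class closed under options. If Left wins $C(G,H)$ under the plain Proviso, then $G\su H$ modulo $\U$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a winning strategy for Left in $H+X$, with a given starting player. She plays the \emph{real} game $G+X$ while following $\sigma$ in an \emph{imaginary} game $H+X$, and following her winning strategy in $C(G,H)$. The boards are \emph{aligned} if the first two show $K+X'$ and $J+X'$ with the same player to move, and the third shows the station $(K,J)$. They are aligned at the start, and each of the following steps leaves them aligned.

\begin{enumerate}
\item[(R1)] Right moves in $X'$. Left copies this to the imaginary board.
\item[(R2)] Right moves to $K^R$. Left enters this as a challenge. If her reply is $K^{RL}$, she plays it on the real board. If it is $J^R$, she enters it as Right's imaginary move.
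\item[(L1)] The strategy $\sigma$ moves in $X'$. Left copies this to the real board.
\item[(L2)] The strategy $\sigma$ moves to $J^L$. Left enters this as a challenge. If her reply is $K^L$, she plays it on the real board. If it is $J^{LR}$, she enters it as Right's imaginary move.
\end{enumerate}

There are two ways in which no step applies. If Right is to move and has no real move, then Left has won, by (R). If Left is to move and has no imaginary move, then by (L) she wins $K+X'$ moving first, and she switches to a strategy that does so.

Suppose that there are infinitely many steps, tracing runs $g,h,x$ in $G,H,X$. We claim that $x$ or $g$ is good. Assume that $x$ is not good. If $x$ or $h$ is infinite, then the imaginary play is infinite and Left wins it, so $h$ is good. Otherwise $h$ is finite and $g$ is infinite. In both cases the comparison play is infinite and $h$ is not an infinite run of sign $-$. Hence $g$ is good. So the real play is infinite, and Left wins it.
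\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G\su H$, then the Opening holds by definition. The Maintenance holds by Lemmas~\ref{lem:main} and~\ref{lem:first}.

Conversely, assume both conditions, and let Left win $H+X$ with a given starting player. If Right starts and $X$ is Right-atomic, then the Opening applies. Otherwise Left uses the steps of Lemma~\ref{lem:swivel}, with two exceptions. Both arise when she is to move at aligned positions $K+X'$ and $J+X'$.

First, suppose that $X'$ is atomic. Then she wins $K+X'$ by (P1), and she switches to a strategy that does so.

Second, suppose that $X'$ is not atomic and that $\sigma$ moves in it to a Right-atomic $E$. Then she wins $J+E$ moving second, so by (P2) she can check her way from $K$ to $E$. She follows this strategy in the first component. Right always has a move in $X'$, but if he makes one, then Left is to move in a sum with a check, and she wins. If her strategy stops at $K'$, she moves from $X'$ to $E$ and wins. If it never stops, the run is good and she wins.

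Outside these exceptions, $X'$ is never Right-atomic when Right is to move at aligned positions, and Left always has an imaginary move on her turn. So a step always applies, and the last paragraph of the proof of Lemma~\ref{lem:swivel} shows that she wins.
\end{proof}

In many universes the checks disappear from the statement.

\begin{theorem}[Plain Comparison]\label{thm:plain}
Let $\U$ be parental. Suppose that the convention is normal-play, or that no Right-atomic follower of $G$ has a check as a Left option. Then $G\su H$ if and only if Left wins $C(G,H)$ under the plain Proviso.

If $G$ and $H$ are also stoppers, then $\su$ is the largest relation between their followers that satisfies the plain Proviso and the Maintenance of Theorem~\ref{thm:short}.
\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{lem:swivel}. For necessity we show that (P1) and (P2) imply the plain Proviso. Condition (L) is a case of (P1). In normal-play (R) always holds. Otherwise, Left has no check available at a Right-atomic $K$, so she must stop at once, and (P2) gives (R).

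The hypotheses pass to followers, so $\su$ is the set of stations from which Left wins. This set satisfies the plain Proviso and Maintenance. Conversely, any relation that satisfies them lets Left reply to every challenge while staying inside it. If the play were infinite with $g$ finite, then $h$ would eventually alternate, which is impossible in a stopper. So $g$ is infinite, and hence good.
\end{proof}

A game with no good run is never a check, because $\dud^-$ kills it. Hence Theorem~\ref{thm:plain} applies whenever the atomic followers of $G$ have no infinite runs. In particular it applies throughout the completion of every absolute universe of short games.

\section{Parental universes and their provisos}\label{sec:sub}

We now take all games to be finite and make the comparison effective. A \emph{B\"uchi game} is played on a finite graph, and a designated player wins an infinite play exactly when it uses a given set of edges infinitely often. Such games can be solved in polynomial time \cite{GTW}.

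\subsection{Full mis\`ere-play}

Let $\M$ be the universe of all games under mis\`ere-play. By Example~\ref{ex:check}, checks matter here. We show that two explicit tests suffice.

Put $\mathcal Z=\{0,Z,Z_L,Z_R\}$, where
\[
Z=\cg{Z}{\mathcal Z},\qquad Z_L=\cg{\emptyset}{\mathcal Z},\qquad Z_R=\cg{Z}{\emptyset},
\]
and all infinite runs have sign $-$. For a game $X$, let $z(X)$ be the member of $\mathcal Z$ that is Left-atomic exactly when $X$ is, and Right-atomic exactly when $X$ is.

\begin{lemma}\label{lem:z}
If Left wins $K+z(X)$ moving first, then she wins $K+X$ moving first. In particular, if she wins $K+Z$ moving second, then $K$ is a check.
\end{lemma}

\begin{proof}
At the real position $K'+X'$ she imagines $K'+z(X')$. A move of Right from $X'$ to $X''$ is imagined as a move to $z(X'')$. If her strategy calls for a move to $Z$, she imagines that Right returns to $z(X')$. This cannot go on forever, because of the sign $-$. So either she obtains a move in $K'$, or she has no move on either board and wins.

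Right always has an imaginary move, since he would otherwise win; hence he always has a real move. In an infinite play the run in $K$ must be good.
\end{proof}

For each follower $J$ of $H$ that has a Right option, define
\[
E_J=\cg{O_{J^R}}{\emptyset},\qquad A_J=\cg{E_J}{\mathcal Z},\qquad B_J=\cg{E_J}{\emptyset}.
\]
For every follower $J$ of $H$, define
\[
O_J=\cg{O_{J^R},\ Z}{O_{J^L},\ E_{J^L},\ A_J,\ B_J,\ \dud},
\]
omitting undefined options. If $J$ is Left-atomic, give $O_J$ the further Right options $0$ and $Z_L$. The options indexed by $J^L$ and $J^R$ are again taken once for each edge of $H$. An infinite run among these new vertices traces an infinite run of $H$. We give it the opposite sign, as in Lemma~\ref{lem:main}.

\begin{theorem}\label{thm:M}
At the low level, $G\su H$ modulo $\M$ if and only if Left, moving second, wins $G+O_H$ and, when $E_H$ is defined, also $G+E_H$.
\end{theorem}

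\begin{proof}
($\Rightarrow$) It suffices to show that Left wins $J+O_J$ and $J+E_J$ moving second. Right has a move in each of these positions. Left copies every move that corresponds to an edge of $H$. She answers $A_J$ and $B_J$ with $E_J$, and she stays in $\dud$ if Right moves there. If he moves to $0$ or $Z_L$, she has no move and wins. If the copying never ends, then one of the two runs is good.

($\Leftarrow$) We follow the proof of Lemma~\ref{lem:swivel}, with the comparison game replaced by an \emph{auxiliary} board on which Left follows a winning strategy. At aligned positions $K+X'$ and $J+X'$, Right is to move on the auxiliary board. That board shows $K+E_J$ if Right is to move on the real board and $X'$ is Right-atomic, and it shows $K+O_J$ otherwise. In the first case $E_J$ is defined, because Left wins $J+X'$ moving second. Whenever Right is to move, he has an auxiliary move, and hence a real one.

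Step (R1) is unchanged. In (R2) the challenge is entered as Right's auxiliary move in $K$. In (L2) it is entered as his move to $E_{J^L}$ if $X'$ is Right-atomic, and to $O_{J^L}$ otherwise. Left's auxiliary answer is read as a reply, unless it is a move to $Z$. In that case the first component is a check, by Lemma~\ref{lem:z}, and Left wins the real game, in which it is her turn.

If Left has no imaginary move, then $J$ and $X'$ are Left-atomic. So $z(X')\in\{0,Z_L\}$ is a Right option of $O_J$, and she wins by Lemma~\ref{lem:z}.

Step (L1) is unchanged unless $\sigma$ moves from $X'$ to a Right-atomic $X''$. Then $E_J$ is defined. Left enters Right's auxiliary move to $A_J$ if $X'$ has a Right option, and to $B_J$ otherwise. She then copies moves in the first component between the auxiliary and real boards. Right still has a real move at each turn. If he moves in $X'$, say to $Y$, she enters his move from $A_J$ to $z(Y)$ and wins by Lemma~\ref{lem:z}. When her auxiliary strategy moves to $E_J$, she plays from $X'$ to $X''$, and the boards are aligned again. If it never does, then the run in $G$ is good.

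Finally, suppose that there are infinitely many steps and that $x$ is not good. As in Lemma~\ref{lem:swivel}, either $h$ is good, or $h$ is finite and $g$ is infinite. The run in the auxiliary test then has sign $-$ or is finite, respectively. Left wins the infinite auxiliary play, so $g$ is good.
\end{proof}

For stoppers, Siegel's theorem for short mis\`ere games \cite{SieM} survives without change.

\begin{corollary}\label{cor:stop}
On stoppers, the full order modulo $\M$ is the largest relation $\su$ that satisfies Maintenance and the following condition: whenever $G\su H$, if $H$ is Left-atomic then so is $G$, and if $G$ is Right-atomic then so is $H$.
\end{corollary}

\begin{proof}
Let $K$ be a stopper, with Left to move in $K+Z_R$. Right answers each move in the same component, returning from $Z$ to $Z_R$. If he cannot answer in $K$, he wins. Left never runs out of moves, and the run in $K$ alternates, so it is finite. Thus Right wins outright. No stopper is a check, and Theorem~\ref{thm:plain} applies.

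If $J$ and $K$ are both Left-atomic, then (L) holds. If $J$ is Left-atomic and the stopper $K$ is not, then the test $Z_L$ violates (L): Left must move in $K$, and Right answers with $Z_R$. This reasoning is valid at both levels, and its mirror handles (R). So the plain Proviso is the stated condition at both levels.
\end{proof}

\subsection{Comparison in polynomial time}

In the \emph{dead-ending} universe, all followers of a Left-atomic game are Left-atomic, and likewise for Right. In the \emph{dicot scoring} universe, the only atomic games are the constants $\boldsymbol a$, which have no moves and both adorns equal to $a$.

\begin{theorem}[Subordinate Comparison]\label{thm:poly}
For finite free games $G,H\in\U$, the full order $G\su H$ is decidable in polynomial time when $\U$ is:
\begin{enumerate}
\item any parental universe in normal-play;
\item the dicot mis\`ere universe;
\item the dead-ending mis\`ere universe;
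\item the full mis\`ere universe;
\item the dicot real scoring universe, with rational adorns in $G$ and $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the mirror it suffices to treat low levels. For free games $C(G,H)$ is a B\"uchi game of polynomial size, once we know which stations satisfy the Proviso.

1. The plain Proviso always holds, and Theorem~\ref{thm:plain} reduces to Conway's theorem.

2. Atomic dicots have no options, so Theorem~\ref{thm:plain} applies. The plain Proviso says that Left wins $K$ moving first if $J=0$, and that Right wins $J$ moving first if $K=0$.

3. A Left option of a Right-atomic game is either $0$, which $*$ kills, or a Right-atomic game with a Left move, which $0$ kills. So Theorem~\ref{thm:plain} applies. For Left-atomic $J$, condition (L) asks that Left win $K+X$ moving first for all Left-atomic $X\in\U$.

It suffices to test $X=0$ and $X=W=\cg{\emptyset}{0,W}$, with sign $-$. (The game $W$ is a loopy version of the perfect murders of \cite{LMNRS}.) Indeed, replace each follower of $X$ by $W$ if it has a move, and by $0$ otherwise. This preserves Right's moves and the atomic types, and it cannot improve the sign for Left. The argument holds at both levels, so its mirror handles (R).

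4. The tests in Theorem~\ref{thm:M} have size linear in that of $H$. Left wins an infinite play of $G+O_H$ or $G+E_H$ exactly when infinitely many moves are made in $G$ or in the attached $\dud$. These are B\"uchi games.

5. If some test gives $G$ a lower outcome than $H$, choose a real $t\ne0$ strictly between the two outcomes. Adding the constant $-t$ to the test shifts the finite results and leaves the infinite ones alone. So the failure is seen at the level with upper part $[0,\infty]$ if $t<0$, and at the level with upper part $(0,\infty]$ if $t>0$. Only these two levels are needed.

Theorem~\ref{thm:plain} applies as in item 2. The plain Proviso involves the winners of $K+\boldsymbol a$ and $J+\boldsymbol a$. These can change only where $-a$ is an adorn occurring in $K$ or $J$, so polynomially many values of $a$ suffice.
\end{proof}

\section{Discussion of outcome saturation}\label{sec:sat}

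A parental universe in the sense of Definition~\ref{def:par} contains signed tests. One may prefer to allow only free tests, as in the normal-play study of Honsell and Lenisa \cite{HL}. Then Theorem~\ref{thm:main} is false in general.

To see this, take $K=\cg{*}{K}$ from Example~\ref{ex:fair} and any free dicot $X$. Left secures at least a draw in $K+X$ by moving in $X$ until it is $0$, and only then moving to $*$. The sum $\dud+X$ is always a draw. So $K\su\dud$ modulo the free dicots. But Left loses $C(K,\dud)$ under any Proviso, since Right can keep challenging in $\dud$.

Saturation removes this difficulty, and it requires only the original form of parentality. The next theorem uses it in the second-player form.

\begin{theorem}\label{thm:sat}
Let $\V$ be a class of finite games that is closed under options and contains $\cg{\mathcal G}{\mathcal H}$ for all non-empty finite $\mathcal G,\mathcal H\subseteq\V$. Let $G$ and $H$ be finite free games. Suppose that, for every follower $K$ of $G$ or $H$, there are $B_K,Q_K\in\V$ such that Left wins $K+B_K$ moving second and Right wins $K+Q_K$ moving second.

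Then $G\su H$ modulo $\V$ if and only if Left wins $C(G,H)$ under the plain Proviso for $\V$.
\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{lem:swivel}. For necessity we extend the downlinking construction of \cite{SieM,LNS}. Let $\mathcal B$ and $\Q$ be the sets of all $B_K$ and all $Q_K$, and put $Y_0=\cg{\mathcal B}{\Q}$. The first player wins $K+Y_0$ for every follower $K$.

If $K\not\su J$, then there is $Y_{K,J}\in\V$ such that Left, moving second, wins $J+Y_{K,J}$ and loses $K+Y_{K,J}$. Indeed, if a test $T$ separates the two games with Left moving first, then $\cg{\mathcal B}{T}$ does so with Left moving second.

If $K\not\su I$ for every $I$ in a set $\mathcal I$ of followers of $H$, put
\[
T_{K,\mathcal I}=\cg{Y_0,\ Y_{K,I}\ (I\in\mathcal I)}{\Q}.
\]
Moving first, Left loses $K+T_{K,\mathcal I}$ and wins $I+T_{K,\mathcal I}$ for all $I\in\mathcal I$.

\smallskip\noindent
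\emph{Claim.} Suppose that, for every $I\in\mathcal I$,
\begin{enumerate}
\item[(a)] $K^L\not\su I$ for all $K^L$, and
\item[(b)] each $I^R$ satisfies $K\not\su I^R$ or has a Left option in $\mathcal I$.
\end{enumerate}
Then there is $T\in\V$ such that Left loses $K+T$ moving first, and wins $I+T$ moving second for all $I\in\mathcal I$.

\smallskip
Let the Left options of $T$ be $Y_0$ and the games $Y_{K,I^R}$ for which $I\in\mathcal I$ and $K\not\su I^R$. Let its Right options be $Y_0$ and the games $T_{K^L,\mathcal I}$. In $K+T$, Left's moves in $T$ lose, and Right answers $K^L$ with $T_{K^L,\mathcal I}$. In $I+T$, Right's moves in $T$ lose, and Left answers $I^R$ with $Y_{K,I^R}$ or with a move back into $\mathcal I$. If she moves back forever, the play is a draw, which counts for her. This proves the claim.

\smallskip
Now let $K\su J$. Suppose that a challenge $K^R$ has no reply that stays within $\su$. The claim, applied to $K^R$ and $\{J\}$, gives a test with which Left, moving second, wins $J+T$ and loses $K+T$. This is impossible.

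For challenges in the second coordinate, assign ranks to followers $I$ of $H$ as follows. The rank of $I$ is $0$ if $K^L\su I$ for some $K^L$. Otherwise it is the least $n\ge1$ for which some $I^R$ satisfies $K\su I^R$ and has only Left options of rank less than $n$.

The unranked followers form a set $\mathcal I$ satisfying (a) and (b). If some $J^L$ were unranked, the claim would give a test with which Left, moving first, wins $J+T$ and loses $K+T$. So every $J^L$ is ranked, and Left replies with the option that witnesses its rank.

All stations then lie in $\su$, so they satisfy the plain Proviso. As long as no move is made in $G$, the ranks of successive challenges decrease. Hence every infinite play has infinitely many moves in $G$, and Left wins.
\end{proof}

For short games, the tests $B_K$ and $Q_K$ are supplied by negatives in normal-play, by adjoints in mis\`ere-play, and by constants in real scoring-play. Also, all levels that separate two finite results give the same order. So Theorem~\ref{thm:sat} contains Theorem~\ref{thm:short} in these three conventions.

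\section{Future directions and open problems}

\begin{itemize}
\item For free tests without saturation we have shown that Theorem~\ref{thm:main} fails, but we have not given a replacement. Is there a local description of that order in every universe?
\item Which other parental universes, such as loopy versions of the blocking or guaranteed scoring universes, admit comparison in polynomial time?
\item Do Siegel's simplest forms \cite{SieE} extend to stoppers in every universe to which Theorem~\ref{thm:plain} applies?
\end{itemize}

\end{document}
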